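\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Word maps without unipotent values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

The images of word maps on algebraic groups are the subject of a large
literature; see for instance \cite{Bo}, \cite{La}, \cite{AGKS}, \cite{BZ},
\cite{GKP1}, \cite{JS}, and the surveys \cite{KKP}, \cite{GKP2},
\cite{GKP3}, \cite{KMRY}.

By a word we mean an element $w$ of a free group of finite rank $d$. For every
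group $G$, substitution gives a map $G^d\to G$, whose image we write as
$w(G)$. Borel \cite{Bo} proved that this map is dominant whenever $w\ne1$ and
$G$ is a connected semisimple algebraic group. His theorem does not say which
elements can be missed, and this is a difficult question even for $G=\SL_2$.

Let $K$ be algebraically closed and let $w\neq 1$. All elements of $\SL_2(K)$
of trace different from $\pm2$ are values of $w$ (see \cite{BZ},
\cite{GKP1}). The most important of the remaining classes is that of the
non-trivial unipotent elements. Indeed, if $w$ attains this class over
$\mathbb C$, then by the Jacobson--Morozov theorem it attains every unipotent
element of every complex semisimple group. Bandman and Zarhin \cite{BZ} showed
that in characteristic $0$ this class is attained by all words outside the
second derived subgroup of the free group. For results on particular words
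inside that subgroup see \cite{BZ}, \cite{GKP1}, \cite{JS}. Whether every
non-trivial word has a non-trivial unipotent value in $\SL_2(K)$ is the
\emph{problem of unipotent elements}, which Gordeev, Kunyavski\u{\i} and
Plotkin \cite[Section 4]{GKP2} describe as wide open.

In this paper we show that the answer is negative, in every characteristic.
Write $[g,h]=ghg^{-1}h^{-1}$ and consider the word
\[
 w=\big[\,[x^{-1},z]\,,\,[x^{-2},z^{2}]\,\big],\qquad\text{where } z=yxy^{-1}.
\]
It is not a proper power, and there is no field $K$ for which it has a
non-trivial unipotent value in $\SL_2(K)$. If $K$ is algebraically closed, then
all other elements of $\SL_2(K)$ are values of $w$ (see
Corollary~\ref{cor:closed} below). This word belongs to a large family of words
without non-trivial unipotent values (Theorem~\ref{thm:main}), and every
non-trivial normal subgroup of the free group of rank two contains a
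non-trivial member of the family (Corollary~\ref{cor:normal}).

The same word answers two further questions (Corollary~\ref{cor:two}).
Problem~1.8 of \cite{KMRY} asks whether a non-trivial word which is not a
proper power is surjective on every adjoint semisimple group over an
algebraically closed field. We show that this fails for $\PGL_2$ in
characteristic $2$. Question~3.13 of \cite{GKP3} asks whether such a word can
have a dense but proper image in a simple locally compact group. We show that
this happens in $\SL_2(\mathbb F_2((t)))$. Non-power words that are not
surjective on infinitely many of the groups $\PSL_2(q)$ were found earlier by
Jambor, Liebeck and O'Brien \cite{JLO}, but their obstruction is arithmetic
and disappears over the algebraic closure. We do not obtain an adjoint
counterexample in characteristic $0$: our word is surjective on
$\PSL_2(\mathbb C)$.

In the method of Avni, Gelander, Kassabov and Shalev
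\cite{AGKS}, the differential of a word map at a solution decides
which nearby elements are values, and solutions are lifted by Hensel's lemma.
In a similar spirit, a word without non-trivial unipotent values must
have differential of rank at most one along its entire fiber over the identity
(Lemma~\ref{lem:rank}). Our examples are commutators of words $u,v$ for
which the matrix $uv-vu$ is confined to a line. In the other direction, lifting
from a smooth point, as in \cite{AGKS}, shows that there is no further obstruction. For example,
if $p$ is large, an element of $\SL_2(\mathbb Z_p)$ which is not scalar modulo
$p$ is a value of $w$ exactly when its reduction is not unipotent
(Theorem~\ref{thm:lift}).

The words $u,v$ are made out of palindromes. The special behavior of
palindromes in $\SL_2(\mathbb C)$ is well known in hyperbolic geometry. It
comes from the half-turn $XY-YX$ of J{\o}rgensen \cite{Jo}, which inverts both
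$X$ and $Y$; see Gilman and Keen \cite{GK}. A similar symmetry is the reason
why the representations of a two-bridge knot group are cut out by a single
equation \cite{Ri}. We prove the facts we need over an arbitrary commutative
ring.

\section{Words Built from Palindromes}

From now on $G=\SL_2$. We denote by $F$ the free group on $x,y$, and by $F'$
and $F''$ its first and second derived subgroups. The following lemma
gives a sufficient condition for a non-trivial unipotent value.

\begin{lemma}\label{lem:rank}
Let $K$ be an algebraically closed field and let $w$ be a word in $d$ letters.
Suppose that $w(g)=I$ for some $g\in G(K)^d$ at which the differential of $w$
has rank at least $2$. Then $w(G(K))$ contains a non-trivial unipotent element.
\end{lemma}

\begin{proof}
Choose an irreducible surface $S\subset G^d$ through $g$, smooth at $g$, such
that $dw$ is injective on $T_gS$. Then $g$ is an isolated point of
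$S\cap w^{-1}(I)$. The function $\tr w-2$ vanishes at $g$, so it vanishes on an
irreducible curve in $S$ through $g$. On this curve $w$ is unipotent and is not
identically $I$.
\end{proof}

\begin{remark}
At a pair of non-scalar diagonal matrices, the differential of the commutator
map has rank $2$: its image is the orthogonal complement of the common
centralizer (compare the proof of \cite[Proposition 3.1]{AGKS}). Hence $[u,v]$
has non-trivial unipotent values as soon as $(u,v):G^2\to G^2$ is a submersion
at a single point lying over such a pair.
\end{remark}

An element of $F$ is called a \emph{palindrome} if its reduced form is
unchanged when its letters are read in the opposite order. Examples are $1$,
$y$ and $xy^{-1}x$.

\begin{thm}\label{thm:main}
Let $a,b,c\in F$ be palindromes with the same image in $F/F'$, and let
$w=[ab^{-1},cb^{-1}]$. Let $K$ be any field. If $X,Y\in G(K)$ satisfy
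$\tr w(X,Y)=2$, then $w(X,Y)=I$. In other words, $w(G(K))$ contains no
non-trivial unipotent element.
\end{thm}

The proof requires some notation and three short lemmas. Let $O$ be a
commutative ring. For a $2$-by-$2$ matrix $M$ over $O$, let
$\overline M=\tr(M)I-M$ be its adjugate. Thus
$M\overline M=\overline MM=\det(M)I$ and
$\overline{MN}=\overline N\,\overline M$. For $X,Y\in G(O)$ put
\[
 J=XY-YX,\qquad \kappa=\tr[X,Y]-2 .
\]
Every $g\in G(O)$ satisfies $\det(g-I)=2-\tr g$. Since $[X,Y]-I=J(YX)^{-1}$,
we have
\begin{equation}\label{eq:detJ}
 \det J=-\kappa .
\end{equation}

\begin{lemma}\label{lem:span}
If $a\in F$ is a palindrome and $X,Y\in G(O)$, then $a(X,Y)$ lies in the
$O$-span of $X$, $I$ and $Y$.
\end{lemma}

\begin{proof}
Let $g\in G(O)$ and let $M$ be any matrix. Multiplying the equality
$gM+\overline Mg^{-1}=\tr(gM)I$ on the right by $g$ gives
\begin{equation}\label{eq:gMg}
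 gMg=\tr(gM)\,g-\overline M .
\end{equation}
The span of $X,I,Y$ is closed under $M\mapsto\overline M$, so it contains
$X^{\pm1}$ and $Y^{\pm1}$. By \eqref{eq:gMg} it is closed under $M\mapsto gMg$
for each of these four matrices $g$. The claim follows by induction on the
length of $a$.
\end{proof}

For $2$-by-$2$ matrices $A,B,C$, define
\[
 T(A,B,C)=A\overline BC-C\overline BA .
\]

\begin{lemma}\label{lem:T}
The map $T$ is trilinear and alternating, and $T(X,I,Y)=J$. If $A,B,C\in G(O)$
and $W=[AB^{-1},CB^{-1}]$, then
\[
 W-I=T(A,B,C)\,(CB^{-1}A)^{-1}\qquad\text{and}\qquad \tr W=2-\det T(A,B,C).
\]
\end{lemma}

\begin{proof}
Trilinearity and the value of $T(X,I,Y)$ are clear, and so is $T(A,B,A)=0$.
Moreover $T(A,A,C)=\det(A)C-C\det(A)=0$, and similarly $T(A,C,C)=0$. Finally,
\[
 W=AB^{-1}\,CB^{-1}\,BA^{-1}\,BC^{-1}=(AB^{-1}C)(CB^{-1}A)^{-1}.
\]
This gives the formula for $W-I$, and the formula for the trace follows by
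taking determinants.
\end{proof}

The next fact is standard. We include the argument to make clear that it holds
in all characteristics.

\begin{lemma}\label{lem:reducible}
If $K$ is a field and $X,Y\in G(K)$ satisfy $\kappa=0$, then the group
$\langle X,Y\rangle$ is metabelian.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed and that $X$ is not scalar.
After conjugation, either $X=\diag(\lambda,\lambda^{-1})$ with
$\lambda\ne\lambda^{-1}$, or
$X=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Write
$Y=(y_{ij})$. By \eqref{eq:detJ}, we have respectively
\begin{equation}\label{eq:kappa}
 \kappa=-(\lambda-\lambda^{-1})^2y_{12}y_{21}\qquad\text{or}\qquad
 \kappa=y_{21}^2 .
\end{equation}
So $\kappa=0$ forces $X$ and $Y$ to be both upper triangular or both lower
triangular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A,B,C$ be the values of $a,b,c$ at $(X,Y)$. By Lemma~\ref{lem:span} they
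are linear combinations of $X,I,Y$. Choose such combinations and let $R\in K$
be the determinant of the $3$-by-$3$ matrix of their coefficients. Since $T$ is
trilinear and alternating, $T(A,B,C)=RJ$. Lemma~\ref{lem:T} and
\eqref{eq:detJ} now give
\[
 w(X,Y)-I=R\,J\,(CB^{-1}A)^{-1},\qquad \tr w(X,Y)=2+\kappa R^2 .
\]
If the trace is $2$, then $R=0$ or $\kappa=0$. In the first case $w(X,Y)=I$ by
the first formula. In the second case $\langle X,Y\rangle$ is metabelian, by
Lemma~\ref{lem:reducible}. Since $ab^{-1}$ and $cb^{-1}$ lie in $F'$, we have
$w\in F''$, and so $w(X,Y)=I$ again.
\end{proof}

By a theorem of Sch\"utzenberger \cite{Sc}, a non-trivial commutator in a free
group is not a proper power. This applies to all the non-trivial words in
Theorem~\ref{thm:main}. There are many such words.

\begin{corollary}\label{cor:normal}
Every non-trivial normal subgroup $N$ of $F$ contains a word $w\ne1$, not a
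proper power, which has no non-trivial unipotent value in $G(K)$ for any field
$K$.
\end{corollary}

\begin{proof}
Let $g\mapsto g^*$ be the anti-automorphism of $F$ that reverses the order of
the letters. Non-trivial normal subgroups of $F$ have non-trivial intersection,
so $M=N\cap N^*\cap F'$ is a non-trivial normal subgroup with $M^*=M$.
Conjugating a non-trivial element of $M$, we find $g_1,g_2\in M$ whose reduced
forms begin with $x$ and with $y$, respectively. The products $a=g_1g_1^*$ and
$c=g_2g_2^*$ involve no cancellation, and they are palindromes lying in $M$.
The first begins and ends with $x$, and the second begins and ends with $y$, so
$ac\ne ca$. Now apply Theorem~\ref{thm:main} with $b=1$ to $w=[a,c]$.
\end{proof}

\section{An Explicit Word}

In this section we determine the values of the word from the introduction.
Let $z=yxy^{-1}$, and for $n\geq1$ set
\[
 u_n=[x^{-n},z^n],\qquad w_n=[u_1,u_n].
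\]
The word in question is $w_2$. We have $u_n=b_ny^{-1}$, where
\[
 b_n=x^{-n}\,y\,x^{n}\,y^{-1}\,x^{n}\,y\,x^{-n}
\]
is a palindrome congruent to $y$ modulo $F'$. Hence Theorem~\ref{thm:main},
with $(a,b,c)=(b_1,y,b_n)$, applies to every $w_n$. The following formulas show
in particular that $w_2$ and $w_3$ are non-trivial, and therefore are not
proper powers.

\begin{proposition}\label{prop:traces}
Let $O$ be a commutative ring and let $X,Y\in G(O)$. Put $\sigma=\tr X$,
$\kappa=\tr[X,Y]-2$ and $\eta=\kappa(\kappa+4-\sigma^2)$. Then, at the point
$(X,Y)$,
\[
 \tr u_1=2+\eta,\qquad \tr u_2=2+\sigma^4\eta,\qquad
 \tr u_3=2+(\sigma^2-1)^4\eta,
\]
and $\tr w_n=2+\kappa R_n^2$ for $n=2,3$, where
\begin{align*}
 R_2&=\sigma^3\eta\,(\sigma^2-3-\kappa),\\
 R_3&=\sigma(\sigma^2-1)^2\eta\,
 \big(\sigma^4-4\sigma^2+2-\kappa(\sigma^2-1)\big).
\end{align*}
\end{proposition}

\begin{proof}
These are identities in the ring $\mathbb Z[G\times G]$, which embeds in
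$\mathbb C[G\times G]$. By density and invariance under conjugation, we may
assume that $O=\mathbb C$ and $X=\diag(\lambda,\lambda^{-1})$ with
$\lambda\ne\pm1$. Write $Y=(y_{ij})$ and $h=y_{12}y_{21}$, so that
$y_{11}y_{22}=1+h$. Put $\delta_n=\lambda^n-\lambda^{-n}$. Then
\[
 \delta_1^2=\sigma^2-4,\qquad \kappa=-\delta_1^2h,\qquad
 \eta=\delta_1^4\,h(1+h).
\]
The matrix
\[
 M=X^nY^{-1}X^n=\begin{pmatrix}\lambda^{2n}y_{22}&-y_{12}\\
 -y_{21}&\lambda^{-2n}y_{11}\end{pmatrix}
\]
satisfies $\tr(YM)=\lambda^{2n}+\lambda^{-2n}+\delta_n^2h$. Computing $YMY$ by
\eqref{eq:gMg}, we find that the value $B_n=X^{-n}(YMY)X^{-n}$ of $b_n$ is
\[
 B_n=Y+\delta_n^2P_n,\qquad\text{where}\quad
 P_n=\begin{pmatrix}\lambda^{-2n}h\,y_{11}&(1+h)y_{12}\\
 (1+h)y_{21}&\lambda^{2n}h\,y_{22}\end{pmatrix}.
\]
Since $\tr(P_n\overline Y)=\delta_n^2h(1+h)$, we get
$\tr u_n=2+\delta_n^4h(1+h)$. As $\delta_2=\sigma\delta_1$ and
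$\delta_3=(\sigma^2-1)\delta_1$, the first three formulas follow.

Next, $P_n=(1+h)Y+D_n$, where
\[
 D_n=\diag\big((\lambda^{-2n}h-1-h)\,y_{11},\ (\lambda^{2n}h-1-h)\,y_{22}\big).
\]
Because $T$ is alternating,
$T(B_1,Y,B_n)=\delta_1^2\delta_n^2\,T(D_1,Y,D_n)$. In terms of the matrix units
$E_{ij}$ we have
\[
 T(E_{11},Y,E_{22})=-y_{12}E_{12}+y_{21}E_{21}=-\delta_1^{-1}J ,
\]
and the determinant formed by the diagonals of $D_1$ and $D_n$ is
\[
 (D_1)_{11}(D_n)_{22}-(D_1)_{22}(D_n)_{11}
 =h(1+h)\big(h\,\delta_{2n-2}-(1+h)(\delta_{2n}-\delta_2)\big).
\]
Therefore $T(B_1,Y,B_n)=R_nJ$, with
\[
 R_n=\delta_1\delta_n^2\,h(1+h)
 \big((1+h)(\delta_{2n}-\delta_2)-h\,\delta_{2n-2}\big).
\]
By Lemma~\ref{lem:T} and \eqref{eq:detJ}, $\tr w_n=2+\kappa R_n^2$.
Substituting $\delta_4=(\sigma^2-2)\delta_2$ and
$\delta_6=((\sigma^2-2)^2-1)\delta_2$ gives the stated expressions for $R_2$
and $R_3$.
\end{proof}

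Following Pop \cite{Po}, a field $K$ is called \emph{large} if every
irreducible curve over $K$ with a smooth $K$-point has infinitely many
$K$-points. Algebraically closed fields are large. So is $\mathbb R$, by the
implicit function theorem, and so is every non-archimedean local field, by
Hensel's lemma. In the next theorem the ring $O$ is allowed to be a field.

\begin{thm}\label{thm:lift}
There is an absolute constant $q_0$ with the following property. Let $O$ be a
Henselian local ring with maximal ideal $\mathfrak m$, whose residue field $K$
is either large, or finite with at least $q_0$ elements. Suppose that
$g\in G(O)$ is not scalar modulo $\mathfrak m$. Then $g\in w_2(G(O))$ if and
only if $\tr g\not\equiv2\pmod{\mathfrak m}$.
\end{thm}

\begin{proof}
The condition is necessary, by Theorem~\ref{thm:main} applied over $K$. Assume
then that $\tau=\tr g-2$ is a unit. By Proposition~\ref{prop:traces}, the
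equation $\tr w_2=\tr g$ holds if $\kappa=\tau s^2$ and $sR_2=-1$ for some $s$.
We choose coordinates in which the resulting curve has an evident smooth point.

Let $\epsilon,\xi$ be variables, and put
\[
 \lambda=\tau^{-1}\epsilon^{-3}\xi,\qquad s=\tau^2\epsilon^7\xi^{-2},\qquad
 \kappa=\tau s^2,\qquad \nu=\lambda^{-2},\qquad\sigma=\lambda+\lambda^{-1}.
\]
Define $\eta$ and $R_2$ in terms of $\sigma$ and $\kappa$ as in
Proposition~\ref{prop:traces}. The three functions
\[
 \nu=\tau^2\epsilon^6\xi^{-2},\qquad \kappa=\tau^5\epsilon^{14}\xi^{-4},\qquad
 \eta=\kappa(\kappa+4)-\tau^3\epsilon^8\xi^{-2}(1+\nu)^2
\]
lie in $O[\epsilon,\xi^{\pm1}]$ and vanish at $\epsilon=0$. Since
$\tau s^3\lambda^7=\xi$ and $\sigma=\lambda(1+\nu)$, the function $\Phi=-sR_2$
equals
\[
 \Phi(\epsilon,\xi)=\xi\,(1+\nu)^3\big((1+\nu)^2-(4+\kappa)\nu\big)
 \big((1+\nu)^2-(3+\kappa)\nu\big).
\]
Thus $\Phi\in O[\epsilon,\xi^{\pm1}]$ and $\Phi(0,\xi)=\xi$.

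Consider the curve $\Phi=1$ in $\mathbb A^1\times\mathbb G_m$ over $K$. It
passes through $(0,1)$, and $\partial\Phi/\partial\xi=1$ at this point. So
$(0,1)$ is a smooth $K$-point at which $\epsilon$ is a local parameter, and the
component $\mathcal C$ containing it is geometrically irreducible. We claim that
$\mathcal C$ has a $K$-point at which
\begin{equation}\label{eq:open}
 \epsilon\ne0,\qquad \nu\ne1,\qquad \frac{\partial\Phi}{\partial\xi}\ne0,\qquad
 \text{and}\quad 2+\eta\ne0\ \text{ if }\operatorname{char}K\ne2 .
\end{equation}
Indeed, $\epsilon$ is not identically zero on $\mathcal C$, and the other
conditions hold at $(0,1)$. The degrees of $\mathcal C$ and of the functions
involved are bounded absolutely, so by B\'ezout's theorem \eqref{eq:open}
excludes a bounded number of points of $\mathcal C$. If $K$ is large, then
$\mathcal C(K)$ is infinite. If $K$ is finite, then $\mathcal C(K)$ has at
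least $|K|/2$ elements once $|K|$ exceeds an absolute constant, by the
Lang--Weil estimate \cite{LW}. This proves the claim.

Lift the first coordinate of such a point to a unit $\epsilon\in O$. By
Hensel's lemma, the second coordinate lifts to a unit $\xi\in O$ with
$\Phi(\epsilon,\xi)=1$. Now $\lambda$ and $\lambda-\lambda^{-1}=\lambda(1-\nu)$
are units of $O$. Put
\[
 h=-\kappa(\lambda-\lambda^{-1})^{-2},\qquad
 X=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
 Y=\begin{pmatrix}1&1\\h&1+h\end{pmatrix}.
\]
Then $\tr X=\sigma$, and $\tr[X,Y]-2=\kappa$ by \eqref{eq:detJ}. Hence
$W=w_2(X,Y)$ satisfies
\[
 \tr W=2+\tau(sR_2)^2=2+\tau=\tr g .
\]

Suppose that $W$ is scalar modulo $\mathfrak m$. Since its trace is not
congruent to $2$, we must have $\operatorname{char}K\ne2$ and $W\equiv-I$. As
$w_2=[u_1,u_2]$, the reduction of $u_1(X,Y)$ is then conjugate to its negative,
so its trace $2+\eta$ vanishes in $K$. This contradicts \eqref{eq:open}.

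Thus neither $W$ nor $g$ is scalar modulo $\mathfrak m$. Each of them therefore
has a cyclic vector in $O^2$, and so is conjugate in $\GL_2(O)$ to the companion
matrix of their common characteristic polynomial. The set $w_2(G(O))$ is
invariant under conjugation by $\GL_2(O)$, so it contains $g$.
\end{proof}

We now deduce the results announced in the introduction.

\begin{corollary}\label{cor:closed}
Let $K$ be an algebraically closed field. Then $\SL_2(K)\setminus
w_2(\SL_2(K))$ is exactly the set of non-trivial unipotent elements.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lift} with $O=K$, it remains to show that $-I$ is a value.
By \eqref{eq:kappa}, there are $X,Y\in G(K)$ with $\sigma=1$ and $\kappa=-1$.
Here we take $X$ diagonal if $\operatorname{char}K\ne3$, and
$X=-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ otherwise. Then
$\eta=-2$ and $R_2=2$. By Proposition~\ref{prop:traces}, the matrices
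$U=u_1(X,Y)$ and $V=u_2(X,Y)$ have trace $0$, and $\tr[U,V]=-2$. It follows
that $U^{-1}=-U$ and $V^{-1}=-V$, so $[U,V]=(UV)^2$, whose trace is
$(\tr UV)^2-2$. Hence $\tr UV=0$, and $[U,V]=-I$.
\end{proof}

\begin{corollary}\label{cor:two}
The word $w_2$, which is not a proper power, has the following properties.

(i) It is not surjective on the adjoint group $\PGL_2(K)$ when $K$ is
algebraically closed of characteristic $2$.

(ii) Its image in the simple locally compact group $\SL_2(\mathbb F_2((t)))$ is
dense and proper.

(iii) It is not surjective on any of the groups $\SL_2(2^m)$.

\noindent
In (i) and (ii), and in (iii) for large $m$, the elements which are not values
are exactly the involutions.
\end{corollary}

\begin{proof}
In characteristic $2$ the only scalar matrix in $\SL_2(K)$ is $I$, and the
involutions are the non-scalar elements of trace $0=2$. If $K$ is algebraically
closed, then $\SL_2(K)\to\PGL_2(K)$ is an isomorphism of abstract groups. If
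$K=\mathbb F_2((t))$, then the elements of non-zero trace are dense in
$\SL_2(K)$. All the assertions now follow from Theorems~\ref{thm:main}
and~\ref{thm:lift}.
\end{proof}

Finally, let $w\in F$ be non-trivial. If the fiber $w^{-1}(I)\subset
G(\mathbb C)^2$ has an irreducible component of dimension less than $5$, then
it cannot be the whole hypersurface $\tr w=2$, so $w$ has a non-trivial
unipotent value. Question~4.2 of \cite{GKP2} asks whether the converse holds.
It does not, at least if proper powers are allowed.

\begin{proposition}
The word $w_3^2$ has a non-trivial unipotent value in $\SL_2(\mathbb C)$,
although all irreducible components of its fiber over $I$ have dimension $5$.
\end{proposition}

\begin{proof}
We first show that $-I$ is not a value of $w_3$. If $w_3(X,Y)=-I$, then
$u_1(X,Y)$ and $u_3(X,Y)$ have trace $0$. By Proposition~\ref{prop:traces},
$\eta=-2$ and $(\sigma^2-1)^4=1$, so $\sigma^2\in\{0,2,1\pm i\}$. The equation
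$\eta=-2$ shows that $\kappa$ is an algebraic integer. The equation
$\tr w_3=-2$ becomes
\[
 \sigma^2\kappa\big(\sigma^4-4\sigma^2+2-\kappa(\sigma^2-1)\big)^2=-1 .
\]
This is impossible, because $\sigma^2$ is not a unit in the ring of algebraic
integers.

The only square roots of $I$ in $\SL_2(\mathbb C)$ are $\pm I$, so $w_3^2$ and
$w_3$ have the same fiber over $I$. By Theorem~\ref{thm:main}, this fiber is the
hypersurface $\tr w_3=2$, which has pure dimension $5$. On the other hand, fix a
diagonal matrix $X$ of trace $3$. By \eqref{eq:kappa}, $\kappa$ takes all
complex values as $Y$ varies, and $\tr w_3$ is a non-constant polynomial in
$\kappa$. So $w_3$ has a value of trace $-2$. This value is not $-I$, and
therefore its square is a non-trivial unipotent element.
\end{proof}

\end{document}
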